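# Susceptibility of the Spin 1/2 XXZ Chain at and near the Heisenberg Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low temperature susceptibility of the $s=1/2$ $xxz$ antiferromagnetic chain is derived from the Bethe ansatz through fourth order in the marginal couplings, uniformly in the anisotropy as $\Delta\to1^-$. A single formula describes the crossover from logarithmic to power law behaviour. The accepted third order coefficient at $\Delta=1$ is corrected from $3/32$ to $1/32$. The couplings defined by the susceptibility and by the triplet gap, conjectured to agree to all orders, differ at the fourth.

---

The susceptibility $\chi(T)$ of the $s=1/2$ Heisenberg chain has been a standard for fitting experiments since the work of Bonner and Fisher [1]. Eggert, Affleck and Takahashi [2] found that $J\pi^2\chi\approx1+1/[2\ln(T_0/T)]$ at low $T$, and that easy-plane anisotropy turns the logarithm into a power. Their numerics also suggested that the marginal coupling read off from $\chi$ equals, to every order, the one read off from the triplet gap of a ring of length $v/T$. Lukyanov [3] determined $T_0$ and the amplitude of the power, and joined the two regimes by a third order renormalization group formula. At $\Delta=1$ it reads $1+g/2+3g^3/32$, and it has been compared with precise numerical data [4]. Higher orders are known at $T=0$ in a field [5], where the Bethe equations are linear. Here we solve the nonlinear equations through fourth order, for finite temperature and finite size, keeping the anisotropy. The main result is the crossover formula, Eq. (32). Its isotropic limit, Eq. (27), corrects and extends that of Ref. [3], and Eq. (31) shows that the conjecture of Ref. [2] fails.

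We take
$$H=J\sum_i\left[S^x_iS^x_{i+1}+S^y_iS^y_{i+1}+\Delta S^z_iS^z_{i+1}\right]-h\sum_iS^z_i, \tag{1}$$
and write, for small $\epsilon\ge0$,
$$\Delta=\cos\pi\epsilon,\qquad \beta^2=1-\epsilon,\qquad \alpha=\epsilon/\beta^2,\qquad v=\frac{J\sin\pi\epsilon}{2\epsilon}. \tag{2}$$
Let $E$ be the lowest energy with $S^z=s$ on an even ring of $N$ sites, with twist $2\pi\vartheta$ and $h=0$. Up to power corrections, one function $\delta(s,\vartheta)$ gives both $E$ and the free energy per site:
$$E=Ne_0+\frac{2\pi v}{N}\,\delta(s,\vartheta),\qquad f=e_0+\frac{2\pi T^2}{v}\,\delta\!\left(0,\frac{h}{2\pi iT}\right)\Big|_{N=v/T}. \tag{3}$$
In particular $2\pi v\chi=\partial_\vartheta^2\delta(0,0)$.

We use two published inputs: the nonlinear integral equation of the chain [6], and the identification of the roots at one edge of the Fermi sea with a Schrödinger spectrum [7]. As usual, we take the edge solution to depend smoothly on its driving term. Remainders are estimated by power counting; we do not give rigorous bounds on them.

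The Bethe roots fill the rapidity range $|x|\lesssim\ln N$. Near the right edge the counting function obeys [6]
$$z(x)=\frac p2-\frac N\pi e^{-x}+\int G(x-y)\,q(y)\,dy-\int G(x+y)\,\bar q(y)\,dy, \tag{4}$$
where $G$ has Fourier transform
$$\hat G(k)=\tfrac12\left[1-\tanh\frac{\pi k}2\coth\frac{\pi k}{2\alpha}\right].$$
The left edge obeys the same equation with barred and unbarred quantities exchanged, and $p,\bar p=s\pm(1+\alpha)\vartheta$. The roots $x_1>x_2>\dots$ lie at $z=\frac12-j$, and $q(x)=z(x)+\#\{j:x_j>x\}$. Thus $q=z$ beyond the last root, with $q(\infty)=\beta^2p$. Inside the sea $q$ is a rapid sawtooth, whose integrals are defined by shifting contours. The energy is $\delta=(N/\pi)\int e^{-x}(q+\bar q)\,dx$.

On the line ${\rm Im}\,x=\pi/2$, Eq. (4) becomes the thermal equation with $N=v/T$ and $\vartheta=h/2\pi iT$, which explains Eq. (3). Replacing either lattice driving term by $e^{-x}$ costs $O(N^{-2})$.

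At large $x$ the poles of $\hat G$ give $G(x)=(\alpha/\pi)\sum_n\tan(\pi\kappa_n/2)\,e^{-\kappa_nx}$, with $\kappa_n=2\alpha n$. We keep $\kappa_n<1/2$, with error $O(1/N)$. Apart from the $e^{-x}$ term, the right edge is then driven by a slowly varying field $\sum_{n\ge0}\mu_ne^{-\kappa_nx}$, where
$$\mu_0=\frac p2,\qquad \mu_n=-\frac\alpha\pi\tan\frac{\pi\kappa_n}2\;\hat{\bar q}(\kappa_n),\qquad \hat q(\kappa)=\int e^{-\kappa x}q(x)\,dx. \tag{5}$$
As $\epsilon\to0$ these sums become integrals. The edges were coupled to low order in Ref. [8] and, in another regime, in Ref. [9]. We treat the edges and their coupling as two separate problems, each with exact solutions.

Factorize $(1-\hat G)^{-1}=2\gamma(\kappa)\gamma(-\kappa)$, with $\kappa=ik$ and
$$\gamma(\kappa)=\beta e^{-\kappa L}\frac{\Gamma(1+\kappa/2\epsilon)}{\Gamma(1+\kappa/2\alpha)}\left[\cos\frac{\pi\kappa}2\,\frac{\Gamma(1-\kappa/2)}{\Gamma(1+\kappa/2)}\right]^{1/2},\qquad e^L=\frac{N\beta e^{1+\gamma_E}\,\Gamma(1+1/2\epsilon)}{\sqrt\pi\;\Gamma(1+1/2\alpha)}. \tag{6}$$
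Here $\gamma_E$ is Euler's constant, and $\kappa/2\epsilon$ means $\kappa/(2\epsilon)$. Set $w=\hat q/\gamma$ and $\nu_n=2\gamma(\kappa_n)\mu_n$. We first show that, near $\kappa=0$,
$$w(\kappa)=\sum_{n\ge0}\frac{\nu_n}{\kappa+\kappa_n}+\sum_{m\ge0}w_m\kappa^m,\qquad w_m=\frac{\partial F}{\partial P_m},\qquad P_m=\sum_{n\ge0}\nu_n\kappa_n^m. \tag{7}$$
The function $F$ depends on the field only through the moments $P_m$, and has a regular expansion in $\epsilon$ and $P_1,P_2,\dots$.

Move the origin to a fixed point just beyond the last root, and let $q_<$ be the part of $q$ on $x<0$. For the moment replace $\gamma$ by the true Wiener-Hopf factor
$$\gamma_0(\kappa)=\frac{\beta\sqrt\pi\,e^{-b\kappa}\,\Gamma(1+\kappa/2\epsilon)}{\Gamma(1+\kappa/2\alpha)\,\Gamma(\frac12+\frac\kappa2)},$$
with $b$ chosen so that it tends to a constant as $\kappa\to+\infty$. For $x>0$ we have $q=z$, so Eq. (4) is linear there. Its solution is
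$$w(\kappa)=\sum_n\frac{\nu_n}{\kappa+\kappa_n}-\frac{d}{\kappa+1}+\int_{{\rm Re}\,\kappa'=3/4}\frac{d\kappa'}{2\pi i}\,\frac{\hat q_<(\kappa')}{\gamma_0(\kappa')(\kappa'-\kappa)}, \tag{8}$$
where $d/2\gamma_0(1)$ is the coefficient of $-e^{-x}$. The last two terms are analytic near $\kappa=0$.

For $x<0$, $z-q$ equals the driving terms minus $(1-G)q$. In the inverse transform of the latter we move the contour to ${\rm Re}\,\kappa=-3/4$. The residues at $-\kappa_n$ cancel the field, leaving
$$z(x)-q_<(x)=-\frac{d\,e^{-x}}{2\gamma_0(1)}-\int_{{\rm Re}\,\kappa=-3/4}\frac{d\kappa}{2\pi i}\,\frac{e^{\kappa x}\,w(\kappa)}{2\gamma_0(-\kappa)}. \tag{9}$$
On this line $\sum_n\nu_n/(\kappa+\kappa_n)=\sum_m(-1)^mP_m\kappa^{-m-1}$. Equations (8) and (9) are therefore a closed system for $q_<$ in which only the moments appear. They contain $\gamma_0$ only at arguments of order one or larger, where Stirling's series gives a regular expansion in $\epsilon$.

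The response of $q$ to the field is $(1-\varrho G)^{-1}\varrho$, where $\varrho$ is multiplication by $dq/dz$. This operator is symmetric. Hence $\partial w_m/\partial P_l$ is symmetric, and $F$ exists.

Finally, $\gamma_0$ referred to the old origin differs from $\gamma$ by a factor $\eta(\kappa)$. This factor is analytic for $|\kappa|<1$, regular as $\epsilon\to0$, and obeys $\eta(\kappa)\eta(-\kappa)=1$. It recombines the moments linearly and adds to the response the symmetric analytic kernel $[\eta(\kappa)\eta(\kappa')-1]/(\kappa+\kappa')$. Neither change affects the form of Eq. (7).

In these variables Eq. (5) becomes $\nu_0=\beta p$ and
$$\nu_n=-\sigma_n\bar w(\kappa_n),\qquad \sigma_n=2\alpha\epsilon n\left[\frac{\Gamma(1+n+n\alpha)}{n!\,\Gamma(1+n\alpha)}\right]^2e^{-2\kappa_nL},\qquad n\ge1. \tag{10}$$
Extending $n$ to infinity with these weights again costs only $O(1/N)$.

To find the energy, differentiate Eq. (4), multiply by $q$ and integrate. Using $\int qz'=\frac12q(\infty)^2-\frac1{24}$ and $\int q\,G*q'=\frac12\hat G(0)q(\infty)^2$, and adding the two edges, we get
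$$\delta=\frac{\beta^2}4(p^2+\bar p^2)-\frac1{12}-\sum_{n\ge1}\kappa_n\sigma_n\,w(\kappa_n)\bar w(\kappa_n). \tag{11}$$
Equation (10) and its barred partner are the stationarity conditions of
$$S=\sum_{n\ge1}\frac{\nu_n\bar\nu_n}{\sigma_n}+\frac12\sum_{(n,m)\neq(0,0)}\frac{\nu_n\nu_m+\bar\nu_n\bar\nu_m}{\kappa_n+\kappa_m}+F(P)+F(\bar P), \tag{12}$$
and the sum in Eq. (11) equals $\frac12dS/dL$ at the stationary point.

The problem with $F=0$ is of the type studied in Refs. [10,11]. The factorization (6) was chosen because it makes this problem exactly solvable. The combinations $\nu^\pm=(\nu\pm\bar\nu)/2$ decouple, with propagators $R^\pm=-(\pm\sigma^{-1}+K)^{-1}$, where $K_{nm}=1/(\kappa_n+\kappa_m)$. Define
$$M^\pm_{ij}=\sum_{n,m}\kappa_n^iR^\pm_{nm}\kappa_m^j,\qquad f_\pm(\kappa)=1+\sum_{n,m}\frac{R^\pm_{nm}}{\kappa+\kappa_n}=1+\frac{M_{00}^\pm}\kappa-\frac{M^\pm_{01}}{\kappa^2}+\dots$$
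The functions $f_\pm$ are characterized by tending to 1 at infinity and having residues $\mp\sigma_nf_\pm(\kappa_n)$ at $\kappa=-\kappa_n$.

Introduce a variable $t$, and a running coupling $\tau$, by
$$\tau=2\epsilon\coth2\epsilon t-\epsilon^2,\qquad \omega=\sqrt{1-\tau},\qquad dL=\omega\,dt, \tag{13}$$
with $L-\beta^2t\to0$ as $t\to\infty$. Then
$$\frac{d\tau}{dL}=-\frac D\omega,\qquad D=(\tau+\epsilon^2)^2-4\epsilon^2=\frac{4\epsilon^2}{\sinh^22\epsilon t}. \tag{14}$$
The equation $\partial_t^2\phi=\kappa^2\omega^2\phi$ has a Hulthén potential, and its decaying solution is
$$\phi=e^{-\kappa\beta^2t}\,{}_2F_1\!\left(\frac\kappa{2\epsilon},-\frac\kappa2;1+\frac\kappa{2\alpha};e^{-4\epsilon t}\right).$$
We claim that
$$f_+=\xi e^{\kappa L}\phi,\qquad f_-=-\kappa^{-1}\xi e^{\kappa L}\partial_L\phi,\qquad \xi=\omega^{1/2}/\beta. \tag{15}$$

Both expressions tend to 1 as $\kappa\to\infty$, by the WKB formula, and are rational in $\kappa$ at each order in $e^{-4\epsilon t}$. Their only poles are at $\kappa=-\kappa_n$, where the third hypergeometric parameter is $c=1-n$. There
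$$\frac{{}_2F_1(a,b;c;y)}{\Gamma(c)}\to\frac{(a)_n(b)_n}{n!}\,y^n\,{}_2F_1(a+n,b+n;n+1;y),$$
with $a=-n(1+\alpha)$ and $b=n\alpha$. The function on the right is the one that occurs at $\kappa=+\kappa_n$. The residue of $\phi$ is therefore $\phi(\kappa_n)$ times
$$\frac{2\alpha(-1)^{n-1}(a)_n(b)_n}{n!\,(n-1)!}=-\sigma_ne^{2\kappa_nL}.$$
This gives the required residues and proves Eq. (15).

With $u=\partial_L\ln\xi=D/4\omega^3$, Eq. (15) implies $\partial_Lf_\pm=\pm uf_\pm+\kappa(f_\pm-f_\mp)$. Expanding in $1/\kappa$ gives $M^-_{00}-M^+_{00}=u$ and $\partial_L(M^+_{00}+M^-_{00})=-u^2$, and also fixes $M^+_{01}-M^-_{01}$. The relevant $\kappa_n$, and $\epsilon$ itself, are $O(\tau)$, so that $M_{ij}^\pm=O(\tau^{i+j+2})$. The sum $M^+_{01}+M^-_{01}$ is of second order in $\sigma$ and is $O(\tau^4)$. Thus
$$M^\pm_{00}=\mp\frac D{8\omega^3}+\frac I2,\qquad \frac{dI}{d\tau}=\frac D{16\omega^5},\qquad M^\pm_{01}=\mp\frac{\tau D}8+O(\tau^4), \tag{16}$$
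where $I=\int_L^\infty u^2\,dL$.

Since $f_\pm(0)=\xi^{\pm1}$, comparison of residues shows that the solution of Eq. (10) at $F=0$ is $w^\pm=P_0^\pm f_\mp/\kappa$. Its moments $P_m,\bar P_m=P^+_m\pm P_m^-$ are
$$P_0^+=s\,\omega^{1/2},\qquad P_0^-=\vartheta\,\omega^{-1/2},\qquad P_1^\pm=-M^\mp_{00}P^\pm_0,\qquad P_2^\pm=-M^\mp_{01}P_0^\pm. \tag{17}$$
At $F=0$ we also have $\sum_n\kappa_n\nu_nw(\kappa_n)=(P_0^2-\nu_0^2)/2$, so Eq. (11) reduces to $(P_0^2+\bar P_0^2)/4-1/12$.

Now restore $F$. To second order in $F$, the stationary value of $S$ changes by $F(P)+F(\bar P)+\sum_\pm\sum_{ij}w^\pm_iM^\pm_{ij}w^\pm_j$, evaluated at the moments (17). Here $w_i^\pm=(w_i\pm\bar w_i)/2$. The next term is of order $(M_{00}w_0)^2=O(\tau^4)$, as are the terms in $P_1^2$ and $P_3$. We obtain
$$\delta=-\frac1{12}+\frac{\omega s^2}2+\frac{\vartheta^2}{2\omega}+\frac D{2\omega}\frac{\partial\Sigma}{\partial\tau}+O(D\tau^3), \tag{18}$$
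$$\Sigma=\left[\int^{P_0}\!w_0\,dP+P_1w_1+P_2w_2\right]+\Big[P\to\bar P\Big]+\sum_\pm\left[M^\pm_{00}(w_0^\pm)^2+2M^\pm_{01}w_0^\pm w_1^\pm\right]. \tag{19}$$
For small $\epsilon$ the $O(1/N)$ errors are smaller than $D\tau^3$. In Eq. (19) the $w_m$ are functions of $P_0$ alone, so they can be computed for an isolated edge with $P\equiv P_0=\beta p$.

The roots of an isolated edge are given [7] by $e^{x_j}=(2/\beta)\,e^{L-1-\gamma_E}E_j^{-1/2\epsilon}$. The $E_j$ are the eigenvalues of
$$-\partial_r^2+\frac{p^2-\frac14}{r^2}+r^{2\alpha},$$
with wave functions behaving as $r^{p+1/2}$ at the origin. The prefactor follows by comparing the WKB levels with $j\approx(N/\pi)e^{-x_j}$.

Transforming Eq. (4) gives $\kappa w(\kappa)=-2\gamma(-\kappa)\sum_je^{-\kappa x_j}$, the sum being defined by continuation. With $Z(y)=\sum_jE_j^{-y}$, this is $\kappa w=e^{\gamma_E\kappa}C(\kappa)Y(\kappa)$, where
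$$Y(\kappa)=-\frac{2\sqrt\pi\,\beta^{1+\kappa}(1+\kappa)\,\Gamma(1-\kappa/2\epsilon)}{\Gamma(1-\kappa/2\alpha)\,\Gamma(\frac12-\frac\kappa2)}\,Z\!\left(-\frac\kappa{2\epsilon}\right), \tag{20}$$
$$C(\kappa)=\frac{(e/2)^\kappa}{1+\kappa}\left[\frac{\Gamma(\frac12-\frac\kappa2)\Gamma(1+\frac\kappa2)}{\Gamma(\frac12+\frac\kappa2)\Gamma(1-\frac\kappa2)}\right]^{1/2}=\exp\left[\frac{\kappa^2}2+\left(\frac{\zeta_3}4-\frac13\right)\kappa^3+\dots\right].$$
We abbreviate $\zeta(n)$ as $\zeta_n$.

Four values of $Z$ are known exactly [7,12]. In terms of
$$m_p(a)=\frac{\Gamma(p+1-\frac a2)\,\Gamma(\frac{a-1}2)}{4\sqrt\pi\;\Gamma(p+\frac a2)},$$
they are
$$Z(0)=-\frac p2,\qquad e^{-Z'(0)}=\frac{\Gamma(1+\beta^2p)}{2^{\epsilon p}\,\beta^{1+2\beta^2p}\,\Gamma(1+p)},$$
$$Z(1)=\beta^{4\epsilon}\,\Gamma(1-\epsilon)\,m_{\beta^2p}(2\epsilon),\qquad \mathop{\rm Res}_{y=-1-\alpha}\Gamma(y)Z(y)=-m_p(-2\alpha). \tag{21}$$
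The first and last come from the heat trace at zeroth and first order in $r^{2\alpha}$. The other two are the determinant and the trace of the Green's function at zero energy, where the solutions are Bessel functions.

Put $\beta=e^{-\lambda}$ and $\rho=2\sinh\lambda$. Equation (21) then says that $Y(0)=P$ and
$$Y'(0)=P(1-\lambda\coth\lambda)+\frac{\ln\Gamma(1+Pe^\lambda)-\ln\Gamma(1+Pe^{-\lambda})-\lambda}\rho,$$
$$Y(\kappa)=e^{-\lambda\kappa}(P-\rho)\,\frac{\Gamma(1+Pe^\lambda+\kappa/2)}{\Gamma(1+Pe^\lambda-\kappa/2)}\quad\text{at }\kappa=2(e^{2\lambda}-1)=2\alpha. \tag{22}$$
The value at $\kappa=-2\epsilon$ is given by the last line with $\lambda\to-\lambda$.

By Eq. (7), $Y$ has a joint expansion in $\kappa$ and $\epsilon$. The points $0$, $2\alpha$ and $-2\epsilon$ merge as $\epsilon\to0$, so Eq. (22) fixes this expansion through total degree three. Let $\psi=\psi(1+P)$ be the digamma function, and write
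$$e^{-\kappa\psi}Y=P-\frac\kappa2+a_0\,\rho^2\kappa+(a_1+a_2\rho)\kappa^2+a_3\kappa^3+\dots$$
The formula for $Y'(0)$ gives
$$a_0=\frac1{48}-\frac P{12}+\frac{P^2\psi'}8+\frac{P^3\psi''}{24}.$$
At $\kappa=2\alpha$ we have $\rho=\frac\kappa2-\frac{\kappa^2}8+\frac{3\kappa^3}{64}+\dots$ and $\lambda=\frac\kappa4-\frac{\kappa^2}{16}+\dots$. With $k=P\psi'-1$, Eq. (22) yields
$$a_1=\frac18+\frac{Pk}4,\qquad a_3+\frac{a_2}2+\frac{a_0}4=-\frac3{64}-\frac k8+P\left[\frac{P\psi'+P^2\psi''}{32}-\frac k{16}+\frac{\psi''}{24}\right].$$
The point $\kappa=-2\epsilon$ gives the same relations with $a_2\to-a_2$, so $a_2=0$.

Multiplying by $e^{\gamma_E\kappa}C(\kappa)$ and setting $\Psi=\psi+\gamma_E$, we find to the order needed
$$w_0=P\Psi-\tfrac12+\epsilon^2a_0,\qquad w_1=\tfrac12P\Psi^2-\tfrac12\Psi+A,\qquad w_2=\tfrac16P\Psi^3-\tfrac14\Psi^2+A\Psi+B, \tag{23}$$
$$A=\frac18+\frac P4+\frac{P^2\psi'}4,\qquad B=-\frac{17}{96}+\frac{\zeta_3-1}4P-\left(\frac P8+\frac{P^2}{16}\right)\psi'+\left(\frac P{24}+\frac{P^3}{48}\right)\psi''.$$
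Equations (16)–(19) and (23) give $\delta$ through fourth order for fixed $s$ and $\vartheta$. We need the following values, in which primes denote $P$-derivatives and $\epsilon^2$ is kept only where it matters.

| | $P=0$ | $P=1$ |
|---|---|---|
| $w_0$ | $-\frac12$ | $\frac12$ |
| $w_0'$ | $-\epsilon^2/12$ | $\zeta_2$ |
| $w_0''$ | $2\zeta_2$ | $2\zeta_2-2\zeta_3$ |
| $w_1$ | $\frac18$ | $\frac18+\frac14\zeta_2$ |
| $w_1'$ | $\frac14-\frac12\zeta_2$ | $\frac14+\zeta_2-\frac12\zeta_3$ |
| $w_1''$ | $\frac12\zeta_2+\zeta_3$ | not needed |
| $w_2$ | $-\frac{17}{96}$ | $-\frac7{96}+\frac1{16}\zeta_2+\frac18\zeta_3$ |
| $w_2'$ | $\frac16\zeta_3-\frac14$ | not needed |

For the susceptibility we set $s=0$. The coefficient of $\vartheta^2$ in Eq. (19) is
$$\Sigma_2=\frac1\omega\left[w_0'+M^+_{00}(w_0w_0''-2w_1')+M^+_{01}(w_0''w_1+w_0w_1''-2w_2')\right].$$
All terms in $\zeta_2$ cancel, and
$$\Sigma_2=\text{const}-\frac{\epsilon^2\tau}{24}+\frac D{16}+\left(\frac1{16}+\frac{5\zeta_3}{48}\right)\tau D-\frac I4+O(\tau^4), \tag{24}$$
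with $2\pi v\chi=(1+D\,\partial_\tau\Sigma_2)/\omega$.

To relate $\tau$ to the temperature, we integrate $dL=2\omega^2d\omega/D$ by partial fractions and fix the constant at $t\to\infty$. This gives
$$\int_0^\omega\frac{2y^2\,dy}{[(1-\epsilon)^2-y^2][(1+\epsilon)^2-y^2]}=\ln\frac{T_*}T,\qquad T_*=v\,e^{1+\gamma_E}\sqrt{\frac\epsilon\pi}\,(1-\epsilon)^{1/2\epsilon}\,\frac{\Gamma(1+1/2\epsilon)}{\Gamma(1+1/2\alpha)}. \tag{25}$$

Consider first the Heisenberg chain. Here $D=\tau^2$, the integral in Eq. (25) is $\omega/\tau-{\rm artanh}\,\omega$, and $T_*=ve^{1/2+\gamma_E}/\sqrt{2\pi}$. The coupling of Ref. [3] is defined by
$$\frac1g+\frac12\ln g=\ln\frac{T_0}T,\qquad T_0=\sqrt{\pi/2}\;e^{\gamma_E+1/4}J,$$
so that $g=\tau+\frac34\tau^2+\frac{13}{16}\tau^3+\frac{33}{32}\tau^4+\dots$. Equation (24) gives
$$J\pi^2\chi=1+\frac\tau2+\frac{3\tau^2}8+\frac{7\tau^3}{16}+\left(\frac{65}{128}+\frac{5\zeta_3}{16}\right)\tau^4+O(\tau^5), \tag{26}$$
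that is,
$$\boxed{J\pi^2\chi(T)=1+\frac g2+\frac{g^3}{32}+\left(\frac{5\zeta_3}{16}-\frac5{64}\right)g^4+O(g^5).} \tag{27}$$
The absence of a $g^2$ term confirms Lukyanov's value of $T_0$, but his third order coefficient is $3/32$.

The difference can be traced. Ref. [3] fixes the coefficients by matching to the exact term of first order in $g_\perp^2$. The length scale in its Eq. (3.14) contains the factor
$$\sqrt{2\epsilon}\;\frac{\Gamma(1+1/2\epsilon)}{\Gamma(1+1/2\alpha)}=1+\frac\epsilon4+\dots$$
Since $\epsilon=\frac12(g_\parallel^2-g_\perp^2)^{1/2}$, the odd term is not a power series in the couplings. It contributes $-\epsilon g_\perp^2/8$ to $2\pi v\chi$. At the order matched this equals $-g_\parallel g_\perp^2/16$, which survives in the isotropic limit when the scale is regular. This accounts exactly for $3/32-1/16=1/32$. In Eq. (25) the odd term is cancelled by $(1-\epsilon)^{1/2\epsilon}$. Lukyanov and Terras [13] later used a regular scale in an erratum to the correlation functions of Ref. [3].

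The numerical comparison in Ref. [4] is consistent with this correction. Agreement with Ref. [3] to $10^{-6}$ in $J\chi$ was reported there for $T\le5\times10^{-7}J$. At that temperature the two expansions differ by $9\times10^{-7}$.

A sharper test is provided by the field dependence. Let $x=h/2\pi T$ and $\Phi(x)=\gamma_E+{\rm Re}\,\psi(1+ix)$. Equations (19) and (23) give
$$\Sigma=-\frac{\tau^2}{32}+\vartheta^2\left[\frac{\tau\Phi}2+\tau^2\left(\frac1{16}+\frac{3\Phi}8+\frac{\Phi^2}4+\frac{x\Phi'}8\right)\right]+O(\tau^3).$$
The powers of $\Phi$ are absorbed by using the coupling $g_h$, defined as $g$ but with $\ln(T_0/T)-\Phi$ in place of $\ln(T_0/T)$. Through third order,
$$f=e_0-\frac{\pi T^2}{6v}\left[1+\frac38g_h^3\right]-\frac{h^2}{4\pi v}\left[1+\frac{g_h}2+\frac{1+8x\Phi'(x)}{32}\,g_h^3\right]. \tag{28}$$
The term $x\Phi'$ is absent from Ref. [3].

For $h\gg T$, Eq. (23) reduces to $w_0=P\Psi$, $w_1=\frac12P(\Psi^2+1)$ and $w_2=P(\frac16\Psi^3+\frac12\Psi+\frac14\zeta_3-\frac13)$. Carried to fourth order, the last bracket of Eq. (28) then becomes
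$$1+\frac{g_h}2+\frac9{32}g_h^3+\left(\frac1{32}+\frac{3\zeta_3}{16}\right)g_h^4. \tag{29}$$
Liu [5] solved the linear $T=0$ equation directly and found $1+y-\frac12y^2+y^3+(3\zeta_3-\frac{23}8)y^4$. His relation between the coupling $y$ and the field gives $g_h=2y-y^2-\frac52y^3+O(y^5)$. His series is then identical to Eq. (29).

We next compare the susceptibility with the finite-size spectrum at $\Delta=1$. Equation (16) gives $M^+_{00}=-\frac18\tau^2-\frac{17}{96}\tau^3$ and $M^-_{00}=\frac18\tau^2+\frac{19}{96}\tau^3$. For the groundstate $P_0=\bar P_0=0$, and for the triplet $P_0=\bar P_0=(1-\tau)^{1/4}$. Inserting the table into Eq. (19), the $\zeta_2$ terms cancel again, and up to constants
$$\Sigma_{s=0}=-\frac{\tau^2}{32}-\frac{11\tau^3}{384},\qquad \Sigma_{s=1}=-\frac\tau4-\frac{5\tau^2}{32}-\left(\frac{47}{384}+\frac{5\zeta_3}{96}\right)\tau^3.$$
By Eq. (18), the triplet gap is
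$$\frac{N(E_t-E_0)}{\pi v}=1-\frac\tau2-\frac{3\tau^2}8-\frac{7\tau^3}{16}-\left(\frac{69}{128}+\frac{5\zeta_3}{32}\right)\tau^4+O(\tau^5). \tag{30}$$

In the normalization of Refs. [2,14], the two effective couplings are $g_\chi=\frac{\sqrt3}{2\pi}(J\pi^2\chi-1)$ and $g_t=\frac{\sqrt3}{2\pi}\left[1-N(E_t-E_0)/\pi v\right]$. Equations (26) and (30) show that, at $N=v/T$, they agree through three orders but no further:
$$\boxed{g_\chi-g_t=\frac{\sqrt3}{2\pi}\,\frac{5\zeta_3-1}{32}\,g^4+O(g^5).} \tag{31}$$
The difference thus decays as $(\ln N)^{-4}$, and not as $N^{-2}$. It overtakes the $N^{-2}$ term of Ref. [3] only at $N\sim10^2$. At the lowest temperature of Ref. [2] it is about $10^{-5}$, which explains the apparent coincidence.

We now return to $\Delta<1$. Differentiate Eq. (24), using Eqs. (14) and (16) and $\epsilon^2=(\tau^2-D)/4+O(\tau^3)$. The result is
$$\boxed{2\pi v\chi(T)=\frac1{\sqrt{1-\tau}}\left\{1+D\left[\frac\tau8+\frac{7+10\zeta_3}{48}\,\tau^2+\frac{5(1+4\zeta_3)}{192}\,D+O(\tau^3)\right]\right\},} \tag{32}$$
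with $D=(\tau+\epsilon^2)^2-4\epsilon^2$ and $\tau=1-\omega^2$ determined by Eq. (25). It contains no adjustable parameter, and holds for small $\epsilon$ and $T/J$ at any value of $\epsilon\ln(J/T)$.

When $\epsilon\ln(J/T)\ll1$, Eq. (32) reduces to Eq. (27). In the opposite limit $\sqrt{1-\tau}\to1-\epsilon$ and $D\propto T^{4\epsilon/(1-\epsilon)}$. We then recover the exact $\chi(0)$ and the exponent of Ref. [2]. The remainder is proportional to $D$, so it stays small relative to $\chi(T)-\chi(0)$ all the way to $T=0$.

The term linear in $D$ can be checked. Equation (32) gives
$$2\pi v[\chi(T)-\chi(0)]\to\frac D{8\alpha\beta^8}\left[1+2\alpha^2+\frac{20\zeta_3-13}3\,\alpha^3+\dots\right].$$
The same series follows from the $n=1$ term of Eq. (11) with the exact $Y(2\alpha)$, and that term reproduces the exact amplitude of Ref. [3].

In applications, the parameter that selects the regime is $2\epsilon t\approx2\epsilon\ln(T_0/T)$, and $\epsilon$ grows as the square root of $1-\Delta$. An exchange anisotropy of one percent gives $2\epsilon\approx0.09$, so this parameter is of order one near $T=10^{-3}J$. Neither the pure logarithm nor the pure power then applies, and Eq. (32) should be used. At higher temperatures the lattice corrections of order $(T/J)^2$ given in Ref. [3] must be added to it.
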